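\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Weak Type Estimates for Soria Bases]{A Short Proof of the Sharp Weak Type Estimates for a Family of Soria Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B25}
\keywords{maximal functions, differentiation basis}

\begin{abstract}
Consider the axis-parallel boxes in $\R^3$ with side lengths $s, 2^N/s, t$, where $s,t>0$ and $N$ ranges over a nonempty set $S$ of natural numbers. Dmitrishin, Hagelstein, and Stokolos showed that the sharp weak type estimate for the associated maximal operator is $L\log L$ when $S$ is finite and $L(\log L)^2$ when $S$ is infinite. We give a short proof. Both sharpness assertions follow from one computation, in which the boxes are chosen so that no overlap has to be estimated. We also prove the upper bound for finite $S$, so that only the Hardy--Littlewood and strong maximal inequalities are quoted.
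\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior near $L^1$ of certain maximal operators in $\R^3$. By a \emph{box} we mean a product of three bounded intervals of positive length. A collection $\B$ of boxes determines the operator
$$M_\B f(p)=\sup_{p\in R\in\B}\frac1{|R|}\int_R|f|\;.$$
Given $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, we say that $M_\B$ is of \emph{weak type $\phi$} if there is a constant $C$ such that, for all measurable $f$ and all $\alpha>0$,
\begin{equation}\label{weak}
\left|\left\{p\in\R^3: M_\B f(p)>\alpha\right\}\right|\le C\int_{\R^3}\phi\left(\frac{|f|}{\alpha}\right).
\end{equation}
We write $\phi_r(u)=u(1+\log^+u)^r$. The collection of all boxes gives the \emph{strong maximal operator} $M$, for which de Guzm\'an \cite{guzman} proved the following quantitative form of the Jessen--Marcinkiewicz--Zygmund theorem \cite{jmz}.

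\begin{prop}\label{strong}
The strong maximal operator in $\R^3$ is of weak type $\phi_2$.
\end{prop}

Zygmund conjectured that one logarithm is saved when the side lengths are increasing functions of only two parameters. C\'ordoba \cite{cordoba} confirmed this when two of the sides are the parameters themselves. Soria \cite{soria} disproved the general conjecture, and also extended C\'ordoba's estimate to further bases, among them the one with side lengths $s,1/s,t$. For recent progress in higher dimensions, see Martikainen \cite{martikainen}.

A related question is how far a basis can be thinned without improving its weak type. Stokolos \cite{stokolos1988} answered it in the plane, using Cantor-like test sets now called \emph{crystals}; see also \cite{hare,stokolos2006}. In three dimensions, Dmitrishin, Hagelstein, and Stokolos \cite{dhs} showed that any infinite union of dyadic dilates of Soria's basis already requires both logarithms. Our purpose is to give a simpler proof of their theorem.

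\begin{thm}\label{main}
Let $S$ be a nonempty set of natural numbers, and let $\B_S$ consist of all boxes with side lengths $s,2^N/s,t$, where $s,t>0$ and $N\in S$. Let $\B$ be any collection of boxes containing $\B_S$.

If $S$ is finite, then $M_{\B_S}$ is of weak type $\phi_1$, but $M_\B$ is not of weak type $\phi$ for any $\phi$ such that
$$\lim_{u\to\infty}\frac{\phi(u)}{u\log(1+u)}=0\;.$$

If $S$ is infinite, then $M_\B$ is of weak type $\phi_2$, but it is not of weak type $\phi$ for any $\phi$ such that
$$\lim_{u\to\infty}\frac{\phi(u)}{u(\log(1+u))^2}=0\;.$$
\end{thm}

In \cite{dhs} the function $\phi$ is convex and increasing, which we do not need. The condition $\phi(0)=0$ is implicit there, since otherwise the right side of \eqref{weak} is infinite. The upper bound for finite $S$ is worded there for $\B$, but it must be read, as in its proof there, for $\B_S$: by the second half of the theorem it fails for the collection of all boxes.

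For infinite $S$, the argument of \cite{dhs} forms a planar product of two crystals, counts the rectangles of each area on which this product has a given density, bounds the overlap between different areas, and stacks the resulting estimates in the third variable. The simplest earlier proof known to us is that of Hagelstein, Oniani, and Stokolos \cite{hos}, who deduce sharpness from a general criterion in $\R^n$. They select a sequence of scales for every coordinate, build a nested chain of crystals over each sequence, and take products of differences of consecutive crystals as disjoint pieces of the level set. More recently, Chen, Fan, Sun, and Zhao \cite[Section 3]{cfsz} obtained general lower bounds by relocating binary digits, which transports a test function from one basis to another. For finite $S$, both assertions of the theorem are quoted in \cite{dhs} from \cite{soria}.

We keep two ideas from this work. One is Stokolos' crystal, with the observation \cite[Lemma 2 and Remark 1]{hos} that its density stays the same over a whole range of scales. The other is the familiar passage to outer halves of boxes, used in \cite{dhs,cfsz}. The simplification is to place a crystal in one variable only and to let the other two variables supply all of the disjointness. Each test box has its height chosen so that its volume equals the length of the piece of crystal it covers. Its average and the total volume of its family can then be read off at once, and its width and height tell which family it belongs to. We never count translates, compare two levels of a crystal, or pass to another basis. The same computation serves for finite and infinite $S$.

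That computation, Lemma \ref{lower}, is all that is needed if Soria's upper bound is quoted as in \cite{dhs}. To make the proof complete we also establish that bound. Lemma \ref{upper} uses C\'ordoba's selection and factorization \cite{cordoba} (see \cite{martinez} for an exposition), with a direct count in place of the usual duality between exponential integrability and $L\log L$.

\section{One Crystal and Two Preliminary Estimates}

Points of $\R^3$ are written $(x,y,z)$. A dyadic interval has the form $[m2^q,(m+1)2^q)$ with $m,q\in\mathbb Z$, and a dyadic box is a product of three such intervals. For $y\ge0$, let $\varepsilon_m(y)\in\{0,1\}$ be the coefficient of $2^m$ in the binary expansion of $y$. On a dyadic interval of length $2^q$, the digits $\varepsilon_m$ with $m\ge q$ are constant, while those with $m<q$ are independent and take each value with probability $\frac12$.

Let $k,n\ge1$, and suppose that $N_1<\dots<N_n$ are elements of $S$ with consecutive differences at least $k$. Define the crystal $Y$ and the test set $E$ by
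\begin{align*}
Y&=\left\{y\in[0,2^{N_n+k}):\varepsilon_{N_1}(y)=\dots=\varepsilon_{N_n}(y)=0\right\},\\
E&=[0,2^{-k})\times Y\times[0,2^{-n})\;.
\end{align*}

Fix $1\le i\le k$ and $1\le j\le n$. To each dyadic interval $J$ of length $2^{N_j+i}$ that meets $Y$, associate the box
$$R=[0,2^{-i})\times J\times[0,2^{i-j})\in\B_S\;.$$
The interval $J$ lies in $[0,2^{N_n+k})$. On it the digits $\varepsilon_{N_1},\dots,\varepsilon_{N_j}$ are free, while $\varepsilon_{N_{j+1}},\dots,\varepsilon_{N_n}$ are constant and hence zero. Therefore
$$|J\cap Y|=2^{-j}|J|=|R|\;.$$
This identity has two consequences. Since $R\cap E=[0,2^{-k})\times(J\cap Y)\times[0,2^{-n})$, the average of $\chi_E$ over $R$ is $2^{-k-n}$. Also, summing over $J$ shows that the disjoint boxes belonging to the pair $(i,j)$ have total volume $|Y|=2^{k+n}|E|$.

Now keep only the quarter of each box on which
$$2^{-i-1}\le x<2^{-i}\qquad\text{and}\qquad 2^{i-j-1}\le z<2^{i-j}\;.$$
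Here $x$ determines $i$, and then $z$ determines $j$. So the quarters belonging to the $kn$ different pairs $(i,j)$ are disjoint, and we have proved the following.

\begin{lem}\label{lower}
If $S$ has $n$ elements with consecutive differences at least $k$, then there is a set $E$ of finite positive measure such that
$$\left|\left\{M_{\B_S}\chi_E\ge2^{-k-n}\right\}\right|\ge\frac{kn}{4}\,2^{k+n}|E|\;.$$
\end{lem}

The second estimate is used only for the upper bound when $S$ is finite.

\begin{lem}\label{upper}
Let $f\ge0$, and let $\mathcal R$ be a collection of dyadic boxes $I\times J\times K$, all with the same base area $|I||J|$, such that $\int_Rf>5|R|$ for every $R\in\mathcal R$. Then, with an absolute constant $C$,
$$\Big|\bigcup_{R\in\mathcal R}R\,\Big|\le C\int_{\R^3}\phi_1(f)\;.$$
\end{lem}

\begin{proof}
As $\mathcal R$ is countable, we may assume that it is finite. Start with the weight $1$ on $\R^3$ and examine the boxes in order of nonincreasing height $|K|$. Let $w_R$ be the weight when $R$ is reached. If $\int_Rw_R\le4|R|$, select $R$ and double the weight on $R$; otherwise do nothing. Let $w$ be the final weight.

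A selected box satisfies
$$\int_{R\cap\{f>w_R\}}f\ \ge\ \int_Rf-\int_Rw_R\ \ge\ |R|\ \ge\ \frac14\int_Rw_R\;.$$
As $R$ runs through the selected boxes containing a point $p$, the numbers $w_R(p)$ are $1,2,4,\dots$, and at most $1+\log_2^+f(p)$ of them are less than $f(p)$. Hence
\begin{equation}\label{mass}
\int_{\R^3}(w-1)=\sum_{R\text{ selected}}\int_Rw_R\le4\int_{\R^3}f\,(1+\log_2^+f)\;.
\end{equation}

Let $M_x$ and $M_y$ be the one-dimensional uncentered Hardy--Littlewood maximal operators in $x$ and in $y$. We claim that every $R=I\times J\times K\in\mathcal R$ lies in
$$\{M_x(w-1)\ge1\}\cup\{M_y(w-1)\ge1\}\;.$$
If $R$ is selected, this holds because $w\ge2$ on $R$. Suppose it is not. An earlier box $I'\times J'\times K'$ meeting $R$ has $K'\supset K$ and, the base areas being equal, either $I'\supset I$ or $J'\supset J$. On $R$, its characteristic function thus depends on $y$ alone or on $x$ alone. Consequently $w_R=u(x)v(y)$ on $R$, with $u,v\ge1$. The average of this product exceeds $4$, so the average of $u$ over $I$ or of $v$ over $J$ exceeds $2$. Since $w\ge\max(u,v)$ on $R$, the claim follows.

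By the one-dimensional weak type $(1,1)$ inequality and Fubini's theorem, the set in the claim has measure at most $C\int(w-1)$. Now apply \eqref{mass}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with the upper bounds. Suppose that $S$ is finite. By summing over $S$ we may assume that $S=\{N\}$. Let $f\ge0$, and let $U$ be the union of the dyadic boxes of base area $2^{N+1}$ on which the average of $f$ exceeds $5$.

Consider a box $R$ with sides $s,2^N/s,t$ on which the average of $f$ exceeds $160$. Choose integers $a,c$ with $s\le2^a<2s$ and $t\le2^c<2t$. The dyadic boxes with sides $2^a,2^{N+1-a},2^c$ are at least as long as $R$ in each direction and have volume less than $4|R|$. At most eight of them meet $R$, so one of these, $R'$, satisfies $\int_{R'}f>20|R|>5|R'|$. Thus $R'\subset U$. Since $R$ lies in the concentric triple of $R'$, we have $M\chi_U\ge1/27$ on $R$. Proposition \ref{strong} and Lemma \ref{upper} now give
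$$|\{M_{\B_S}f>160\}|\le|\{M\chi_U>1/28\}|\le C|U|\le C'\int_{\R^3}\phi_1(f)\;.$$
Replacing $f$ by $160|f|/\alpha$ shows that $M_{\B_S}$ is of weak type $\phi_1$.

If $S$ is infinite, the upper bound follows from Proposition \ref{strong}, because $M_\B f\le Mf$.

We turn to sharpness. Suppose that $M_\B$ satisfies \eqref{weak}, and let $k$, $n$, $E$ be as in Lemma \ref{lower}. Put $u=2^{k+n+1}$. Taking $f=\chi_E$ and $\alpha=1/u$ in \eqref{weak}, and using $M_\B\ge M_{\B_S}$, we obtain
$$\frac{\phi(u)}{u}\ge\frac{kn}{8C}\;.$$
For any nonempty $S$ we may take $n=1$ and $k$ arbitrary. Then $u=2^{k+2}$, and letting $k\to\infty$ shows that $\phi(u)/(u\log(1+u))$ does not tend to $0$. For infinite $S$ we may take $n=k$ for every $k$. Then $u=2^{2k+1}$, and $\phi(u)/(u(\log(1+u))^2)$ does not tend to $0$.
\end{proof}

\end{document}
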